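\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\def\Notind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\mathchardef
\nn="3236\hss$#1\nn$\kern1.4\wd0\hss}\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0
\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\nind{\mathop{\mathpalette\Notind{}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\tp}{\operatorname{tp}}
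\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\eq}{\operatorname{eq}}
\newcommand{\RM}{\operatorname{RM}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\UU}{\mathfrak{U}}

\title{Point-line incidences detect fields in stable theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We recover infinite fields from the finite subgraphs of a definable bipartite graph. A stable theory interprets an infinite field as soon as one of its definable graphs has $K_{t,t}$-free induced subgraphs containing a fixed proportion of the incidences of arbitrarily large finite Desarguesian planes. In finite Morley rank the same holds for the Szemer\'edi--Trotter grids. Together these conditions characterize the theories of finite Morley rank that interpret an infinite field, and they detect its characteristic.
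\end{abstract}

\maketitle

\section{Introduction}

An infinite field interpretable in a stable theory gives dense $K_{2,2}$-free definable graphs. In positive characteristic its point-line incidence relation contains arbitrarily large finite planes, and in characteristic $0$ it contains the Szemer\'edi--Trotter grids. Chernikov and Starchenko \cite{CS} show that, in contrast, one-based theories and Hrushovski's ab initio constructions satisfy linear Zarankiewicz. Under the name ``combinatorial trichotomy conjecture'' they ask whether dense $K_{t,t}$-free definable graphs in a strongly minimal theory must come from a field. In this note we prove that the two standard families of dense graphs always do.

Roughly, a formula \emph{carries} a family of finite graphs if it has $K_{t,t}$-free induced subgraphs containing a fixed positive proportion of the edges of infinitely many members of the family (Definition \ref{def:carry}). For example, it is enough that the planes or the grids occur as induced subgraphs.

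\begin{theorem*}[Theorem \ref{thm:planes}]
If a formula in a stable theory $T$ carries the finite Desarguesian planes, then $T$ interprets an infinite field. For a prime $p$, a stable theory interprets an infinite field of characteristic $p$ if and only if some formula carries the planes of characteristic $p$.
\end{theorem*}

\begin{theorem*}[Theorem \ref{thm:grids}]
A theory of finite Morley rank interprets a field of characteristic $0$ if and only if some formula carries the Szemer\'edi--Trotter grids.
\end{theorem*}

So for a strongly minimal theory, the existence of an interpretable infinite field is a property of the finite induced subgraphs of its definable bipartite graphs. The theorems also have content for algebraic relations. For instance, no constructible relation in positive characteristic carries the integer grids (Corollary \ref{cor:acf}), although such relations can have far denser $K_{2,2}$-free subgraphs. We do not settle the question of \cite{CS} as posed: it concerns arbitrary dense graphs, while our proofs use the symmetries of these two families.

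The passage from fields to dense graphs is in \cite[Proposition 4.2]{CS} and \cite{BCSTT,Wal}. Converses are known for $o$-minimal structures \cite{BCSTT} and for dp-minimal expansions of archimedean ordered groups \cite{Wal}, where the Peterzil--Starchenko trichotomy is available. Almost linear bounds in $1$-semi-equational theories are proved in \cite{Gou,Tong}. Our hypothesis is weaker than local trace definability of the corresponding field in the sense of \cite{Wal}, since only one binary relation is embedded, and only partially. Elekes--Szab\'o type theorems \cite{ES,Hr13,BB,CPS} also produce algebraic structure from finite configurations, but they start from relations with finite fibres. Here the configurations are not definable, the image of a line need not be algebraic over the images of two of its points, and the coordinates of a point need not be recoverable from its image.

The proof has three steps. In Section \ref{sec:separate} we show that a random line forks with functions of the two \emph{separate} coordinates of a random point on it. This is the main new step, and it is modelled on Pinsker's formula in entropy theory. In Section \ref{sec:linear} we isolate an analogue of the Kronecker factor and turn it into a homomorphism to a stable group. Passing from a group configuration to a homomorphism is an idea of Hrushovski and Pillay \cite{HP}. Sections \ref{sec:planes} and \ref{sec:grids} extract the field. For the grids we use slopes much smaller than the ambient box, as in the communication lower bound of \cite{GHRS}. We end with some questions.

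\section{Random points and forking}

\subsection{Planes and grids}
Let $\Pi_q$ be the bipartite graph between points $(x,y)\in\FF_q^2$ and lines $(s,b)\in\FF_q^2$, with an edge when $y=sx+b$. Let $\Gamma_n$ be defined by the same equation on the points $\{1,\dots,n\}\times\{1,\dots,2n^2\}$ and the lines $\{1,\dots,n\}\times\{1,\dots,n^2\}$. These graphs are $K_{2,2}$-free and have $q^3$ and $n^4$ edges respectively. We call them the \emph{planes} and the \emph{grids}.

\begin{defn}\label{def:carry}
Let $M\models T$. A partitioned formula $\varphi$, possibly with parameters, \emph{carries} a family of finite bipartite graphs if there are $t\in\mathbb N$ and $\varepsilon>0$ with the following property. For infinitely many graphs in the family there are partial injections $f,g$ from the two sides to tuples in $M$ such that:
\begin{enumerate}
\item the graph induced by $\varphi$ between the images of $f$ and $g$ is $K_{t,t}$-free;
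\item for at least an $\varepsilon$-fraction of the edges $(v,\ell)$, both $f(v)$ and $g(\ell)$ are defined and $\varphi(f(v),g(\ell))$ holds.
\end{enumerate}
\end{defn}

Interpretations are allowed parameters. We use basic facts on forking and stable groups from \cite{Pil,Poi}.

\subsection{The pseudofinite setting}\label{sec:setting}
Assume that $T$ is stable and $\varphi$ carries the planes or the grids. Naming the parameters and passing to a reduct, we may assume that $T$ is countable. This preserves stability and finiteness of Morley rank.

Expand $M^{\eq}$ by a sort for the hereditarily finite sets over $M^{\eq}\sqcup\mathbb N$, and then by Skolem functions, in a countable language $\mathcal L^+$. Let $\UU$ be a monster model of this expansion. We write $\tp^+$ and $\dcl^+$ for types and definable closure in $\mathcal L^+$, and ``$N$-definable'' also refers to $\mathcal L^+$. Forking, $\acl$, canonical bases and ranks always refer to $T^{\eq}$. In $\UU$ we have maps $f,g$ as in Definition \ref{def:carry} for a graph of nonstandard size. We treat two cases together.

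\begin{itemize}
\item[(P)] The graph is the plane over an infinite hyperfinite field $F$. Put $X=X_d=F$ for all $d\ge1$.
\item[(G)] The graph is $\Gamma_n$ with $n$ nonstandard. Put $X_d=\{-dn,\dots,dn\}$, and let $X$ be the union of the $X_d$ over standard $d\geq 1$.
\end{itemize}

A \emph{base} is a countable $N\prec\UU$ containing these data. Given a base $N$ and a countable tuple $a$, the set $\dcl^+(Na)$ is again a base. We write
\[
[a]=\text{the part of $\dcl^+(Na)$ in the sorts of $T^{\eq}$},\qquad M_0=[\emptyset].
\]
Each $[a]$ is a model of $T^{\eq}$. Juxtaposition denotes union, so $[a][b]\subseteq[a,b]$, and the inclusion is usually proper. The symbol $\ind$ without a subscript means independence over $M_0$.

A \emph{random} element of a hyperfinite set $B\in N$, over a countable parameter set, is a realization of an $\mathcal L^+$-type drawn from the counting measure $D\mapsto\operatorname{st}(|D\cap B|/|B|)$. For a random element of $X$ we first choose $d$ with probability $2^{-d}$ and then take a random element of $X_d$. Random elements introduced together are independent. All events below are Borel conditions on $\mathcal L^+$-types, since algebraicity and the values of local ranks are such conditions, and Fubini's theorem applies to them. An almost sure statement about a random tuple also holds for any tuple whose law is absolutely continuous with respect to its law.

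We now describe the slope $s$.
\begin{itemize}
\item In case (P), $s$ is a random element of $F$. Put $\Sigma=F\cap N$.
\item In case (G), $s$ is a fixed \emph{admissible} element, meaning that $s\notin\ZZ$ and $\tp^+(s/N)$ is finitely satisfiable in the standard integers $\ZZ$. In particular $s\notin N$. Put $\Sigma=\ZZ$. All random elements are random over $Ns$.
\end{itemize}
In both cases $x,y$ are random elements of $X$ and $b=y-sx$. So $(s,b)$ is a line through the point $(x,y)$.

\subsection{Random elements and coheirs}

\begin{lemma}\label{lem:coheir}
Suppose that $\tp^+(c/N)$ is finitely satisfiable in $C\subseteq N$, and that $a$ is random over $Nc$. Then almost surely $\tp^+(c/Na)$ is finitely satisfiable in $C$.
\end{lemma}

\begin{proof}
We may assume that $a$ is a finite tuple, random in a hyperfinite set $B\in N$. Fix a formula $\chi$ over $N$ and $\delta>0$, and put $D_w=\{a\in B:\chi(a,w)\}$. Choose a finite union $W$ of sets $D_w$, with $w$ from $C$, which exhausts the union of all these sets up to measure less than $\delta$. Then $|D_w\setminus W|<\delta|B|$ for all $w$ from $C$. This is a first order condition on $w$ over $N$, so it holds for $w=c$. Hence the probability that $\chi(a,c)$ holds, while $\chi(a,w)$ fails for all $w$ from $C$, is at most $\delta$.
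\end{proof}

The lemma always applies with $C=N$. By Fubini it also applies when $c$ is itself random. A type does not fork over a set in which it is finitely satisfiable. So for $(a,a')$ random over $Nc$, replacing $c$ by elements of $N$ shows that almost surely
\begin{equation}\label{eq:box}
[a]\ind[c]\qquad\text{and}\qquad [a,a']\ind_{[a][a']}[a,c][a',c].
\end{equation}

\begin{lemma}\label{lem:dependent}
For some base, and in case (G) some admissible slope, $[x,y]\nind[s,b]$ with positive probability.
\end{lemma}

\begin{proof}
We first arrange that $\varphi(f(x,y),g(s,b))$ holds with positive probability. In case (P) this is the hypothesis.

In case (G), let $I$ be the set of triples $(s,x,b)$ describing the edges in Definition \ref{def:carry}(2). For $1\le s_0\le n$, $1\le b_0\le n^2$ and standard $i\geq 0$, let $d_i(s_0,b_0)$ be the standard part of the proportion of $(x,y)\in\{1,\dots,n\}^2$ with
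\[
(s_0+i,\;x,\;b_0+y-ix)\in I.
\]
The translation by $(i,y-ix)$ is negligible at the scale $(n,n^2)$, so $d_i$ has mean at least $\varepsilon$. By Fatou's lemma, some $(s_0,b_0)$ has $d_i(s_0,b_0)\geq\varepsilon/2$ for infinitely many $i$. Replace $f$ and $g$ by $f(x,y+s_0x+b_0)$ and $g(s+s_0,b+b_0)$, and put $s_0,b_0$ in the base. Now take $s\notin\ZZ$ whose type is finitely satisfiable in this infinite set of integers $i$.

Put $v=(x,y)$ and $\ell=(s,b)$. Almost surely $v,\ell\notin N$. Suppose that $\varphi(f(v),g(\ell))$ holds and $[v]\ind[\ell]$. Choose $v_1,\dots,v_t\models\tp^+(v/N)$ and $\ell_1,\dots,\ell_t\models\tp^+(\ell/N)$, each realizing a coheir over $N$ and the preceding ones. The $v_i$ are distinct, and so are the $\ell_j$. By stationarity over $M_0$, all of the $\varphi(f(v_i),g(\ell_j))$ hold. This contradicts $K_{t,t}$-freeness.
\end{proof}

The maps $f$ and $g$ play no further role.

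\section{Separating the coordinates of a point}\label{sec:separate}

\begin{prop}\label{prop:separate}
For some base, and in case (G) some admissible slope, $[x][y]\nind[s,b]$ with positive probability.
\end{prop}

\begin{proof}
Suppose that for every base and every admissible slope we have, almost surely,
\begin{equation}\label{eq:hyp}
[x][y]\ind[s,b].
\end{equation}
We prove by induction on $j$ that for every base, every admissible slope and all $\sigma_1,\dots,\sigma_j\in\Sigma$, almost surely
\begin{equation}\label{eq:claim}
[x][y-\sigma_1x]\cdots[y-\sigma_jx]\ind[s,b].
\end{equation}

This suffices. By Lemma \ref{lem:coheir}, $\tp^+(s/Nxy)$ is almost surely finitely satisfiable in $\Sigma$. So $\tp([s,b]/[x,y])$ is finitely satisfiable in $\bigcup_{\sigma\in\Sigma}[y-\sigma x]$, and does not fork over this set. Then \eqref{eq:claim} and transitivity give $[x,y]\ind[s,b]$ almost surely, contrary to Lemma \ref{lem:dependent}.

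The case $j=0$ follows from \eqref{eq:hyp}, so let $j\ge1$. The shear $(x,y,s)\mapsto(x,y-\sigma_jx,s-\sigma_j)$ preserves null sets, admissibility and $[s,b]$. So we may assume that $\sigma_j=0$. Let $\bar w=(w_k)_{k\in\ZZ}$ be further random elements of $X$, and put
\begin{gather*}
x_k=x+w_k,\qquad D=[\bar w],\\
A_k=[x_k][y-\sigma_1x_k]\cdots[y-\sigma_{j-1}x_k],\qquad B_k=[s,\,y-sx_k].
\end{gather*}
We write $A_{<0}$ for $\bigcup_{k<0}A_k$, and similarly in other cases. We establish three independence statements, each holding almost surely.

\smallskip
\noindent\emph{Step 1: the inductive hypothesis.} Consider the base $N'=\dcl^+(N\bar w)$. The pair $(x,y)$ is random over $N's$. In case (P) the slope is random over $N'$, and in case (G) it is admissible over $N'$ by Lemma \ref{lem:coheir}. All the $A_k$ lie in $[\bar w,x][\bar w,y-\sigma_1x]\cdots[\bar w,y-\sigma_{j-1}x]$. All the $B_k$ lie in $[\bar w,s,b]$, since $y-sx_k=b-sw_k$. So \eqref{eq:claim} for $j-1$ over $N'$ gives
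\begin{equation}\label{eq:one}
A_{\le0}\ind_D B_{\le0}.
\end{equation}

\noindent\emph{Step 2: shift invariance.} Shifting the indices of $\bar w$ preserves the joint law, fixes $D$ and $y$, and takes $A_{<0}B_{<0}$ to $A_{\le0}B_{\le0}$. Let $e=e(y)$ be a finite tuple from $[y]$, given by $N$-definable functions, and let $\Delta$ be a finite set of formulas of $T^{\eq}$. The finite local ranks
\[
R_\Delta(e/DA_{<0}B_{<0})\ \geq\ R_\Delta(e/DA_{\le0}B_{\le0})
\]
have the same distribution, so they are almost surely equal. As there are only countably many $e$ and $\Delta$,
\begin{equation}\label{eq:two}
[y]\ind_{DA_{<0}B_{<0}}A_0B_0.
\end{equation}

\noindent\emph{Step 3: coheirs.} Let $c=(x,(w_k)_{k\ne0})$. Conditionally on $c$, the law of $(x_0,y)$ has the same null sets as that of a random pair. We have $A_0\subseteq[x_0,y]$, $D\subseteq[x_0,c]$ and $A_{<0}\subseteq[y,c]$. So \eqref{eq:box} gives
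\begin{equation}\label{eq:three}
A_0\ind_{[x_0][y]}DA_{<0}.
\end{equation}

We now combine these. By \eqref{eq:one}, $A_0\ind_{DA_{<0}}B_{\le0}$. By \eqref{eq:two}, $A_0\ind_{DA_{<0}B_{\le0}}[y]$. Hence $A_0\ind_{DA_{<0}}B_{\le0}[y]$. Since $[x_0]\subseteq A_0$, it follows that
\[
A_0\ind_{DA_{<0}[x_0][y]}B_0.
\]
With \eqref{eq:three} this gives $A_0\ind_{[x_0][y]}B_0$. Finally $[x_0][y]\ind B_0$ by \eqref{eq:hyp}, so $A_0[y]\ind B_0$. This is \eqref{eq:claim} for the point $(x_0,y)$, whose law has the same null sets as that of $(x,y)$.
\end{proof}

From now on we fix a base, and in case (G) a slope, as in Proposition \ref{prop:separate}.

\section{Linear parts and stable groups}\label{sec:linear}

In this section $G$ is the affine group $\Aff(F)=F\rtimes F^\times$ in case (P), and one of the additive groups $X$, $X^2$ in case (G). We write it multiplicatively. It is an increasing union of hyperfinite sets $G_d\in N$ with $|G_d|=O(|G_1|)$, and each product $G_dG_d$ lies in some $G_{d'}$. Random elements of $G$ are defined as for $X$.

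\subsection{The linear part}

\begin{lemma}\label{lem:linear}
Let $\gamma,\delta\in G$ be random. Almost surely the set
\[
L(\gamma)=[\gamma]\cap\acl([\delta][\gamma\delta])
\]
depends only on $\gamma$. Moreover, almost surely, for each ordering $(\xi_1,\xi_2,\xi_3)$ of $\gamma,\delta,\gamma\delta$,
\[
[\xi_1]\ind_{L(\xi_1)}[\xi_2][\xi_3]\qquad\text{and}\qquad L(\xi_1)\subseteq\acl(L(\xi_2)L(\xi_3)).
\]
\end{lemma}

\begin{proof}
Write $L(\gamma,\delta)$ for the displayed set. Let $\delta'$ be another random element, and put $w=\delta^{-1}\delta'$. By Lemma \ref{lem:coheir}, $\tp^+(w/N\gamma\delta)$ is finitely satisfiable in $N$. Right multiplication by an element of $G\cap N$ changes neither $[\delta]$ nor $[\gamma\delta]$. So $\tp([\delta'][\gamma\delta']/[\gamma,\delta])$ is finitely satisfiable in $[\delta][\gamma\delta]$, and its canonical base $C$ lies in $\acl([\delta][\gamma\delta])$.

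By \eqref{eq:box} over the base $\dcl^+(N\gamma)$, this type does not fork over $[\gamma]$. Thus $C\subseteq[\gamma]$ and $[\gamma]\ind_C[\delta'][\gamma\delta']$. Consequently
\[
L(\gamma,\delta')\subseteq\acl(C)\subseteq L(\gamma,\delta).
\]
By symmetry $L(\gamma,\delta')=L(\gamma,\delta)=\acl(C)$. This proves the first assertion, and the independence for $\xi_1=\gamma$.

Apply the same argument to the pairs $(\delta,(\gamma\delta)^{-1})$ and $(\gamma\delta,\delta^{-1})$. For every ordering we obtain the independence, as well as $L(\xi_1)\subseteq\acl([\xi_2][\xi_3])$. The independence for $\xi_2$ lets us replace $[\xi_2]$ by $L(\xi_2)$ in this inclusion. The independence for $\xi_3$ then lets us replace $[\xi_3]$ by $L(\xi_3)$.
\end{proof}

\subsection{From the linear part to a homomorphism}
We use three known results.

\begin{fact}[Group configuration; \cite{Hr86,Hr90}, {\cite[Chapter 5]{Pil}}]\label{fact:gc}
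In a countable stable theory, let $a_1,\dots,a_6$ be countable tuples, and call
\[
\{a_1,a_2,a_3\},\quad\{a_2,a_4,a_5\},\quad\{a_1,a_5,a_6\},\quad\{a_3,a_4,a_6\}
\]
lines. Let $M_1$ be an $\aleph_1$-saturated model. Suppose that, over $M_1$, each member of a line is algebraic over the other two and every other triple is independent. Then there is a $*$-definable group over $M_1$ with elements $g_1,g_2$ such that $g_1,g_2,g_1g_2$ are interalgebraic over $M_1$ with $a_1,a_2,a_3$ respectively. Such a group is a projective limit of type-definable groups, each contained in a definable group.
\end{fact}

\begin{fact}[Balog--Szemer\'edi--Gowers; {\cite[Section 5]{Tao}}]\label{fact:bsg}
For every $K$ there is $K'$ with the following property. Let $A,B,C$ be subsets of a group, each of size at most $Km$, and suppose that at least $m^2/K$ pairs in $A\times B$ have product in $C$. Then some left translate of a $K'$-approximate subgroup of size at most $K'm$ contains at least $m/K'$ elements of $A$.
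\end{fact}

\begin{fact}[Stabilizer theorem; {\cite[Theorem 3.5]{Hr12}}]\label{fact:stab}
Let $P\in N$ be a symmetric hyperfinite subset of an $N$-definable group, with $1\in P$ and $|P^m|=O(|P|)$ for each standard $m$. Then $P^4$ contains a subgroup which is type-definable over $N$ and has bounded index in $\langle P\rangle$.
\end{fact}

\begin{prop}\label{prop:hom}
Let $\gamma\in G$ be random. Almost surely, for each finite tuple $e$ from $L(\gamma)$ there are a group $\GG$ definable in $T^{\eq}$ over $M_0$, a symmetric hyperfinite set $P\subseteq G\times\GG$ belonging to $N$, an element $p\in(G\times\GG)\cap N$, and $h\in\GG$, such that:
\begin{enumerate}
\item $(\gamma,h)\in pP$ and $e\in\acl(M_0h)$;
\item each $P^m$ has finite fibres over $G$;
\item $P^4$ contains a subgroup $S$, type-definable over $N$ and of bounded index in $\langle P\rangle$, whose projection $G_0$ to $G$ has bounded index in $G$.
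\end{enumerate}
In particular $Z=\{z:(1,z)\in S\}$ is a finite subgroup of $\GG(M_0)$, and $S$ induces a homomorphism $\theta:G_0\to N_\GG(Z)/Z$.
\end{prop}

\begin{proof}
Let $\delta,\eta$ be further random elements, and consider
\[
L(\gamma),\ L(\delta),\ L(\gamma\delta),\ L(\eta),\ L(\delta\eta),\ L(\gamma\delta\eta).
\]
Lemma \ref{lem:linear} gives the algebraicity conditions of Fact \ref{fact:gc} over $M_0$. A triple of these six group elements which is not a line has the null sets of a random triple, so \eqref{eq:box} gives the independence conditions. Apply Fact \ref{fact:gc} over an $\aleph_1$-saturated model $M_1\supseteq M_0$ with $M_1\ind[\gamma,\delta,\eta]$.

Passing to a sufficiently large quotient in the projective limit, we obtain an $M_1$-definable group and elements $g_1,g_2$ in it with the following properties. We have $e\in\acl(M_1g_1)$, and $g_1,g_2,g_1g_2$ are algebraic over $M_1[\gamma]$, $M_1[\delta]$, $M_1[\gamma\delta]$ respectively. The existence of such a group and such elements is expressed by one formula over $[\gamma,\delta]$ in a parameter from $M_1$. As $\tp(M_1/[\gamma,\delta])$ is finitely satisfiable in $M_0$, we may take this parameter in $M_0$. The sets $[\gamma],[\delta],[\gamma\delta]$ are algebraically closed. So we get an $M_0$-definable group $\GG$ and $N$-definable maps $\alpha,\beta,\kappa$ into $\GG$ with
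\begin{equation}\label{eq:triple}
\alpha(\gamma)\beta(\delta)=\kappa(\gamma\delta),\qquad e\in\acl(M_0\,\alpha(\gamma)).
\end{equation}

There are only countably many choices of $\GG,\alpha,\beta,\kappa$ and $d$. Fix one, and let $Q$ be the set of pairs in $G_d^2$ satisfying the equation in \eqref{eq:triple}. Call an $N$-definable set $A\subseteq G_d$ of positive measure \emph{affine} if, for some standard $K$, the graph of $\alpha|_A$ lies in a left translate of a $K$-approximate subgroup of $G\times\GG$ of size at most $K|G_1|$. Let $W$ be the union of the affine sets.

We claim that $Q\setminus(W\times G)$ is null. Otherwise, given any finite union $W_0$ of affine sets, apply Fact \ref{fact:bsg} to the graphs of $\alpha$ on $G_d\setminus W_0$, of $\beta$ on $G_d$, and of $\kappa$ on $G_dG_d$. Since $N\prec\UU$, this gives an affine set disjoint from $W_0$, whose measure has a positive lower bound independent of $W_0$. That is impossible once $W_0$ nearly exhausts $W$.

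So almost surely $\gamma$ lies in a set $A$ which is affine for the map $\alpha$ in \eqref{eq:triple}. Let $\tilde A$ be the graph of $\alpha|_A$. Put $P=\tilde A^{-1}\tilde A$ and $h=\alpha(\gamma)$, and choose $p\in\tilde A\cap N$. This gives (1).

We have $|P^m|=O(|G_1|)$ for all $m$, and the projection $\pi(P)$ to $G$ has positive measure. The inequality
\[
|P^{2m}\cap\ker\pi|\cdot|\pi(P)|\le|P^{2m+1}|
\]
gives (2). Finitely many translates of $\pi(P)^2$ cover each $G_{d'}$, so Fact \ref{fact:stab} gives (3).
\end{proof}

\section{Fields from finite planes}\label{sec:planes}

\begin{lemma}\label{lem:affine}
Suppose that a group definable in a stable theory $T$ has a subgroup isomorphic to $F\rtimes H$, where $F$ is an infinite field, $H\le F^\times$ and $F^\times\subseteq H+H$. Then $T$ interprets a field containing $F$.
\end{lemma}

\begin{proof}
Work in a monster model in which $F\rtimes H$ is small. Centralizers of arbitrary sets are definable. Let $A$ be the centre of the centralizer of $F$. It is a definable abelian group, which contains $F$ and is normalized by $H$. Let $\bar H$ consist of the elements of the centre of the centralizer of $H$ which normalize $A$. This is a definable abelian group containing $H$.

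Let $\mathcal R$ be the commutative ring of endomorphisms of $A$ generated by $\bar H$. Writing $1_F$ for the unit of $F\subseteq A$, the orbit $\mathcal R1_F$ is a commutative ring under $(r1_F)(r'1_F)=rr'1_F$, and $F$ is a subring. The definable set
\[
D=\{0\}\cup\{(g+g')1_F:g,g'\in\bar H\}
\]
contains $F$, and multiplication is a definable map $(D-D)^2\to A$.

We first find a definable subgroup $B$ of $A$ with $F\subseteq B\subseteq D-D$. Consider global types for the formula $u-w\in D$, with object variable $u$. Let $\mathcal P$ be the closure of the set of types of elements of $F$. By stability $\mathcal P$ has a last nonempty Cantor--Bendixson derivative $\mathcal P_0$, which is finite. Its setwise stabilizer $B\le A$ is definable, by definability of types, and contains $F$. If $a\in B$ and $p\in\mathcal P_0$, then both $p$ and $p+a$ contain $D$. Hence $a\in D-D$.

By the chain condition, $B_1=\{a\in B:Fa\subseteq B\}$ is definable. It contains $F$ and satisfies $FB_1\subseteq B_1$. So
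\[
R=\{r\in B_1:rB_1\subseteq B_1\}
\]
is a definable commutative ring containing $F$. By stability, some nonzero element of $R$ has an annihilator $J$ which is maximal among such annihilators, and then $J$ is prime. The definable domain $R/J$ contains $F$. It is a field, since each chain of principal ideals $(r^m)_m$ stabilizes.
\end{proof}

\begin{theorem}\label{thm:planes}
Let $T$ be stable, and suppose that some formula carries the planes $\Pi_q$. Then $T$ interprets an infinite field. This field can be taken of characteristic $p$ if infinitely many of the $q$ involved are powers of $p$, and of characteristic $0$ if their characteristics are unbounded.

Conversely, if $T$ interprets an infinite field of characteristic $p>0$, then some formula carries $\{\Pi_{p^k}:k\ge1\}$.
\end{theorem}

\begin{proof}
For the converse, an infinite stable field of characteristic $p$ contains $\FF_p^{\mathrm{alg}}$ \cite[Corollary 4.5]{KSW}. Use its incidence relation and choose representatives for imaginaries.

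For the main assertion we are in case (P), and we can choose $F$ of the indicated characteristic. Let $s'\in F$ be a further random element. The maps
\[
\gamma:u\mapsto su+b,\qquad\delta:u\mapsto s'u+x
\]
form a random pair in $G=\Aff(F)$, and $\gamma\delta$ is $u\mapsto ss'u+y$. By Lemma \ref{lem:linear},
\[
[s,b]\ind_{L(\gamma)}[x][y].
\]
Also $[s]\ind[x,y]$ by \eqref{eq:box}. If $L(\gamma)\subseteq[s]$ almost surely, these two statements contradict Proposition \ref{prop:separate}. So with positive probability there is $e\in L(\gamma)\setminus[s]$. Fix such $\gamma$ and $e$ for which the conclusion of Proposition \ref{prop:hom} holds, and use its notation.

Let $H$ be the image of $G_0$ in $F^\times$. It is type-definable of bounded index, so each definable set containing it has positive measure. Hart and Iosevich \cite{HI} prove that $\FF_q^\times\subseteq AA+AA$ whenever $|A|>q^{3/4}$. By compactness, $F^\times\subseteq H+H$. It follows that a group of translations normalized by $G_0$ is either trivial or all of $F$. Since $G_0$ has bounded index, it contains a nontrivial translation. Hence $G_0=F\rtimes H$, and $\ker\theta$ either contains $F$ or meets it trivially.

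Suppose that $F\subseteq\ker\theta$, so that $F\times\{1\}\subseteq S\subseteq P^4$. Multiplying $\gamma$ on the right by a translation gives the map $\gamma_0:u\mapsto su$, so $(\gamma_0,h)\in pP^5$. The fibre of $pP^5$ over $\gamma_0$ is finite and definable over $Ns$. Thus $h\in[s]$, and so $e\in[s]$, a contradiction.

Therefore $\ker\theta$ meets $F$ trivially. It then centralizes $F$, and so is trivial. Hence $F\rtimes H$ embeds in the definable group $N_\GG(Z)/Z$, and Lemma \ref{lem:affine} applies.
\end{proof}

\section{Fields from Szemer\'edi--Trotter grids}\label{sec:grids}

\subsection{Families of subgroups}
The following is a standard application of Zilber's methods; we give the details. A \emph{minimal} group is an infinite connected group with no proper infinite definable subgroup.

\begin{lemma}\label{lem:rigid}
Let $T$ have finite Morley rank, and let $A$ be a divisible abelian group definable over a model $M_0$. If some connected definable subgroup $H\le A$ is not definable over $M_0$, then $T$ interprets a field of characteristic $0$.
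\end{lemma}

\begin{proof}
Multiplication by a nonzero integer has finite kernel on $A$, so all connected definable subgroups of $A$ are divisible. Among all triples $(M_0,A,H)$ as in the statement, minimize $\RM(A)$ and then $\RM(H)$. A proper nonzero connected definable subgroup of $H$ would be definable over $M_0$, and we could quotient by it. So $H$ is minimal.

Let $H_1,H_2,\dots$ be a Morley sequence of conjugates of $H$ over $M_0$. Let $m$ be maximal such that the sum $B=H_1+\dots+H_m$ is almost direct. Then $H'=H_{m+1}$ lies in $B$. Choose a model $M_1\supseteq M_0$ over which $H_1,\dots,H_m$ are definable and $H'$ is not. There are $M_1$-definable homomorphisms $\pi_i:B\to H_i$ whose sum is multiplication by a nonzero integer. One of them, say $\pi_1$, restricts to an isogeny $H'\to H_1$. So there is also a definable isogeny $\rho:H_1\to H'$. Since $H'$ is the image of $\sum_i\pi_i\rho$, some $\pi_i\rho$ is not $M_1$-definable. We thus have minimal divisible groups $B_1,B_2$ and an infinite definable family of homomorphisms $B_1\to B_2$.

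Let $\mathcal H$ be the group of all definable homomorphisms $B_1\to B_2$. Its nonzero members have finite kernel, so evaluation at an element of infinite order embeds $\mathcal H$ in $B_2$. Our family maps onto an infinite definable subset of $B_2$. By Zilber's indecomposability theorem, this subset generates $B_2$ in boundedly many steps. So $\mathcal H$ is a definable family, and $\mathcal H\cong B_2$.

As $B_1$ is divisible, $\mathcal H$ is torsion-free, and hence so is $B_2$. The torsion of $B_1$ is then finite and divisible, hence trivial. So all nonzero members of $\mathcal H$ are isomorphisms. Therefore the definable endomorphisms of $B_1$ form a definable division ring of characteristic $0$, and its centre is the required field.
\end{proof}

\subsection{Grids}

\begin{theorem}\label{thm:grids}
A theory $T$ of finite Morley rank interprets a field of characteristic $0$ if and only if some formula carries the grids $\Gamma_n$.
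\end{theorem}

\begin{proof}
A field of characteristic $0$ contains $\ZZ$, so its incidence relation carries the grids. For the other direction we are in case (G).

\smallskip
\noindent\emph{Step 1: the line forks with the linear part.} Apply Lemma \ref{lem:linear} to the additive group $X$. For $\sigma\in\ZZ\setminus\{0\}$, the law of $(-\sigma x,y)$ is absolutely continuous with respect to that of $(x,y)$. Also $[-\sigma x]=[x]$. Computing $L(-\sigma x)$ from the pair $(-\sigma x,-\sigma w)$, with $w$ random, shows that $L(-\sigma x)=L(x)$. So almost surely
\[
[x]\ind_{L(x)}[y][y-\sigma x]\qquad\text{and}\qquad[y]\ind_{L(y)}[x][y-\sigma x],
\]
whence $[x][y]\ind_{L(x)L(y)}[y-\sigma x]$.

By Lemma \ref{lem:coheir}, each formula in $\tp([s,b]/[x][y])$ is realized in one of these sets $[y-\sigma x]$, and therefore does not fork over $L(x)L(y)$. Thus $[x][y]\ind_{L(x)L(y)}[s,b]$.

Put $V=X^2$ and $v=(x,y)$. By definition, $L(x)L(y)$ is contained in the linear part $L(v)$ computed in $V$. Proposition \ref{prop:separate} now shows that $L(v)\nind[s,b]$ with positive probability.

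\smallskip
\noindent\emph{Step 2: a divisible group.} Apply Proposition \ref{prop:hom} to $G=V$. There are countably many possibilities for the data, so we can fix $\GG,P,p$, and then $S,Z,\theta$, such that with positive probability some $h$ satisfies $(v,h)\in pP$ and $h\nind[s,b]$.

Let $X^{00}$ be the smallest subgroup of $X$ of bounded index which is type-definable over $N$. It is divisible, because $mX^{00}$ is another such subgroup for each $m\geq1$. The corresponding subgroup of $V$ is $V^{00}=X^{00}\times X^{00}$, and $V^{00}\subseteq G_0$. Let $A$ be the smallest subgroup of $N_\GG(Z)/Z$ which is definable in $T^{\eq}$ and contains $\theta(V^{00})$. It is abelian, divisible and definable over $M_0$. We write it additively.

By compactness there is a symmetric $N$-definable set $U\supseteq V^{00}$, contained in some $X_d^2$, such that $\theta|_{V^{00}}$ extends to an $N$-definable map $\theta:U+U\to A$ with
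\[
\theta(u+u')=\theta(u)+\theta(u')\qquad\text{for }u,u'\in U.
\]
The $N$-definable set $\{(u,h')\in P^4:u\in U,\ h'Z=\theta(u)\}$ contains $S\cap(V^{00}\times\GG)$, which has bounded index in $\langle P\rangle$. So finitely many left translates of this set by elements of $N$ cover $pP$. Hence, whenever $(v,h)\in pP$, there is $v_0\in V\cap N$ such that $v-v_0\in U$ and $h$ is interalgebraic with $\theta(v-v_0)$ over $M_0$. We may fix $v_0$ so that, with positive probability,
\[
v-v_0\in U\qquad\text{and}\qquad\theta(v-v_0)\nind[s,b].
\]

On this event $\theta(v-v_0)$ lies in a non-generic subset of $A$ definable over $[s,b]$. By countability we can fix a formula $\psi$ of $T^{\eq}$ and an $N$-definable function $c$ such that the set has the form $\psi(A,c(s,b))$ with positive probability. The generic type of $A$ is definable, so we may assume that no instance of $\psi$ is generic in $A$.

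Since $s$ is admissible, there are infinitely many $\sigma\in\ZZ$ such that the event
\[
v-v_0\in U\quad\text{and}\quad\psi\bigl(\theta(v-v_0),c(\sigma,y-\sigma x)\bigr)
\]
has positive probability.

\smallskip
\noindent\emph{Step 3: a subgroup for each of these slopes.} Fix such a $\sigma$. By Fubini there are a line $\ell$ of slope $\sigma$ and an instance $Y$ of $\psi$ such that
\[
E_Y=\{u\in U:u+v_0\in\ell,\ \theta(u)\in Y\}
\]
has positive measure, where subsets of a line are measured by their first coordinates. Choose a definable $W\subseteq Y$ of least Morley rank and degree such that $E_W$ has positive measure. Then $W$ has degree $1$. Let $p_\sigma$ be its global generic type.

Put $K_\sigma=\{(w,\sigma w):w\in X^{00}\}\le V^{00}$. For $k\in K_\sigma$, the sets $E_W+k$ have the same positive measure, and all lie in a fixed set of finite measure. The map $\theta$ sends $E_W+k$ into $W+\theta(k)$. If $p_\sigma+\theta(k)\ne p_\sigma+\theta(k')$, then $W\cap(W+\theta(k')-\theta(k))$ has smaller rank than $W$, so $(E_W+k)\cap(E_W+k')$ is null. Therefore $p_\sigma$ has a finite orbit under $\theta(K_\sigma)$. This group is divisible, so it fixes $p_\sigma$.

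Let $S_\sigma\le A$ be the stabilizer of the restriction of $p_\sigma$ to translates of instances of $\psi$. By uniform definability of local types, the groups $S_\sigma$ belong to one definable family. Each $S_\sigma$ is proper. Otherwise $p_\sigma$ would contain every translate of $Y$, and then $Y$ would be generic. By divisibility, the connected component $S_\sigma^\circ$ contains $\theta(K_\sigma)$.

\smallskip
\noindent\emph{Step 4: conclusion.} For $\sigma\ne\sigma'$ we have $K_\sigma+K_{\sigma'}=V^{00}$, since $X^{00}$ is divisible. If $S_\sigma^\circ=S_{\sigma'}^\circ$, this proper definable subgroup of $A$ would contain $\theta(V^{00})$, contrary to the choice of $A$. So the $S_\sigma$ are pairwise incommensurable. By compactness, their definable family contains uncountably many pairwise incommensurable subgroups. The connected component of one of them is not definable over the countable model $M_0$, and Lemma \ref{lem:rigid} completes the proof.
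\end{proof}

\subsection{Consequences}
Theorems \ref{thm:planes} and \ref{thm:grids} together give the following.

\begin{cor}\label{cor:iff}
A theory of finite Morley rank, in particular a strongly minimal theory, interprets an infinite field if and only if some formula carries the planes or the grids.
\end{cor}

CM-trivial stable theories interpret no infinite field \cite{Pil95}. So none of them carries the planes, and those of finite Morley rank do not carry the grids either. This applies, for instance, to Baudisch's group \cite{Bau}, which has no one-based expansion because it is not abelian-by-finite.

\begin{cor}\label{cor:acf}
A constructible relation over an algebraically closed field of characteristic $p>0$ carries neither the grids nor the family $\{\Pi_q:p\nmid q\}$.
\end{cor}

\begin{proof}
Otherwise the field would interpret an infinite field of characteristic different from $p$. But every infinite field interpretable in an algebraically closed field is isomorphic to it \cite[Chapter 4]{Poi}.
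\end{proof}

\section{Some questions}

In the proof of Theorem \ref{thm:grids}, finite rank is used only from Step 2 onwards.

\begin{problem}
Does every stable theory in which some formula carries the grids interpret an infinite field?
\end{problem}

\begin{problem}
Can the constant $\varepsilon$ in Theorem \ref{thm:planes} be replaced by $q^{-o(1)}$?
\end{problem}

\begin{problem}
Does Theorem \ref{thm:planes} hold for other algebraic constructions in the Zarankiewicz problem, such as norm graphs or the finite generalized polygons of Lie type?
\end{problem}

\end{document}
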